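\documentclass{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\TW}{TW}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Deformed polynuclear growth through sorting with $N$ piles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aggarwal, Borodin, and Wheeler that the height of the $t$-PNG model has Tracy--Widom GUE fluctuations for every $t\in[0,1)$. Their one-point convergence to the KPZ equation as $t$ tends to $1$ follows from the same computation.

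The height is the number of piles in patience sorting with errors. We allow only $N$ piles, and find the probability of placing every card by one summation by parts. The answer is also an average, over the Plancherel measure, of $t$ raised to the number of boxes outside $N$ rows. So the height and the length of a Plancherel partition have the same law up to shifts of order one. No vertex model, continuum limit, or theory of Macdonald polynomials is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \emph{polynuclear growth} (PNG), islands of unit height appear on a one-dimensional interface at the points of a space-time Poisson process, spread sideways at unit speed, and merge on contact. In the droplet geometry, the height above a point is the length of the longest increasing subsequence of a Poissonized random permutation \cite{PS}. It is also the number of piles produced by patience sorting \cite{AD}. Its fluctuations were determined by Baik--Deift--Johansson \cite{BDJ}.

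Aggarwal--Borodin--Wheeler \cite{ABW} introduced the \emph{$t$-PNG model}, in which every merger creates a new island with probability $t$. We recall it in Definition \ref{model}. The law of its height $H$ at a point depends only on $t$ and on the mean number of Poisson points in the past of that point, which we write as $(1-t)\gamma^2$. The main theorem of \cite{ABW} states that, for fixed $t\in[0,1)$,
\[
\lim_{\gamma\to\infty}\PP\bigg[\frac{H-2\gamma}{\gamma^{1/3}}\le s\bigg]=F_{\TW}(s),
\]
where $F_{\TW}$ is the Tracy--Widom GUE distribution function. A second theorem there, whose proof is outlined, states that the rescaled height converges at one point to the narrow wedge solution of the Kardar--Parisi--Zhang (KPZ) equation when $t=e^{-\varepsilon}$ and $\gamma$ is of order $\varepsilon^{-3}$. We prove both statements, as Theorems \ref{tw} and \ref{kpz} below. External sources, which are also considered in \cite{ABW}, do not enter either one, and we do not treat them.

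The earlier proofs known to us solve a lattice model and then pass to a limit. In \cite{ABW}, the $t$-PNG model is obtained by successive degenerations of a fused stochastic vertex model, whose height is related to Macdonald measures by a theorem of Borodin \cite{B}. Appendix C of \cite{ABW} reproves the six-vertex case of that relation from a determinant of Wheeler--Zinn-Justin \cite{WZJ}, which rests on the Yang--Baxter equation and interpolation. Das--Liao--Mucciconi \cite{DLM} instead reach the model as a limit of the $q$-PushTASEP. They relate it to the cylindric Plancherel measure through an identity of Imamura--Mucciconi--Sasamoto \cite{IMS} for $q$-Whittaker polynomials.

Our proof works with the $t$-PNG model itself. We sort the cards using only $N$ piles, and ask for the probability that all of them can be placed. This probability is a smoothed version of $\PP[H\le N]$. It satisfies a recursion in the number of cards, which a summation by parts solves as an $N$-fold integral (Proposition \ref{bethe}). The Cauchy--Binet formula identifies that integral with a Plancherel average, and gives (Theorem \ref{match})
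\begin{equation}\label{intro}
\E\bigg[\mathbf 1_{H\le N}\prod_{k=0}^{H-1}(1-t^{N-k})\bigg]=\E\Big[t^{\,\sum_{j\notin S}\lambda_j}\Big].
\end{equation}
Here $\lambda$ has the Poissonized Plancherel law with mean size $\gamma^2$, and $S$ is an independent set of $N$ rows that differs little from $\{1,\dots,N\}$. The left side cuts off where $H$ crosses $N$, and the right side cuts off where the length of $\lambda$ crosses $N$. This gives a non-asymptotic comparison of the two laws (Proposition \ref{compare}), and hence the main theorem. Beyond two classical identities for rational functions, this argument quotes only two facts about the undeformed Plancherel measure: its correlation kernel and its edge limit.

Let us say which parts have precedents. The identity \eqref{intro} is equivalent to the source-free case of \cite[Theorem 5.1(1)]{ABW}, and is a continuum form of the matching in \cite[Section 4]{B}. The idea of transferring asymptotics across such an identity is also from \cite{B}. The sorting algorithm is from \cite[Appendix A]{ABW}, and Drillick--Lin \cite{DL} studied it as a particle system. At $t=0$ our integral is that of Gessel \cite{Ge} and Rains \cite{R}. For $t>0$ its analogue for Hall--Littlewood measures is the $u=0$ case of a formula of He--Wheeler \cite[Section 3]{HW}. The cancellation in Proposition \ref{bethe} is the usual one of the coordinate Bethe ansatz \cite{S,TW,BCS}, which Ghosal \cite{Gh} applied to a related lattice system. Lemma \ref{plancherel} is a Plancherel case of known formulas for Macdonald observables \cite{BC,K}, and we prove it directly. What we contribute is the reading of the left side of \eqref{intro} as a survival probability that can be computed by hand in the continuum, and the short route to the limit theorems that results.

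The text is arranged as follows. Section \ref{Prelim} recalls the model and the Plancherel measure. Section \ref{Piles} solves the $N$-pile problem, Section \ref{Matching} proves \eqref{intro}, and Section \ref{Asymptotics} derives the two limit theorems.

Throughout, $(a;t)_k=\prod_{j=0}^{k-1}(1-at^j)$ for $0\le k\le\infty$, and $0^0=1$. We write $\langle G\rangle$ for the average of a continuous function $G(z_1,\dots,z_N)$ over the torus $|z_1|=\dots=|z_N|=1$. When $G$ is an absolutely convergent Laurent series, this is its constant term.

\section{Preliminaries}\label{Prelim}

In this section we describe the height through sorting, and state the facts about the Plancherel measure that we will use.

\subsection{The $t$-PNG Model and Patience Sorting}

As in \cite[Section 4.1]{ABW}, we use coordinates along the walls of the light cone.

\begin{definition}\label{model}
Fix $t\in[0,1)$ and $\theta>0$. From each point of a Poisson process of intensity $\theta^2$ on $\mathbb R_{>0}^2$, send one ray north and one ray east. When a vertical ray meets a horizontal one, both stop with probability $1-t$ and both continue with probability $t$, independently of all other choices. The \emph{height} $\mathfrak H(\chi,\eta)$ is the number of horizontal rays that meet $\{\chi\}\times[0,\eta]$.
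\end{definition}

From now on we abbreviate
\begin{equation}\label{gamma}
H=\mathfrak H(\chi,\eta);\qquad \gamma=\theta\sqrt{\frac{\chi\eta}{1-t}}.
\end{equation}
Rays travel north and east, so $H$ depends only on what happens in $[0,\chi]\times[0,\eta]$. Sweep a vertical line across this rectangle from left to right. Record the ordinates, divided by $\eta$, of the horizontal rays on the line, and call these numbers \emph{piles}. The record changes only at a Poisson point, whose rescaled ordinate $u\in(0,1)$ we call a \emph{card}. The vertical ray from that point meets the horizontal rays above it in order, so the change is as follows.

\begin{quote}
The card $u$ is offered to the piles larger than $u$, in increasing order. Each accepts with probability $1-t$. The first pile to accept takes the value $u$. If none accepts, then $u$ becomes a new pile.
\end{quote}

Let $H_n$ be the number of piles made from $n$ independent uniform cards, starting from no piles. Then $H$ has the law of $H_n$ with $n$ an independent Poisson variable of mean $\theta^2\chi\eta=(1-t)\gamma^2$.

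\subsection{The Poissonized Plancherel Measure}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, let $|\lambda|$ be its size, $\ell(\lambda)$ its number of nonzero rows, $\lambda'$ its transpose, and $\dim\lambda$ the number of standard tableaux of shape $\lambda$. For $r>0$, the \emph{Poissonized Plancherel measure} is
\[
\PP_r[\lambda]=e^{-r^2}\,r^{2|\lambda|}\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2,
\]
and $\E_r$ denotes its expectation. It is invariant under transposition, so $\ell(\lambda)$ and $\lambda_1$ have the same law. The following two results are due to Borodin--Okounkov--Olshanski \cite{BOO} and Johansson \cite{J}. For the first row, the second result goes back to \cite{BDJ}.

\begin{prop}[{\cite[Theorem 2 and Proposition 2.9]{BOO}}]\label{kernel}
Define $J_k=J_k(2r)$ by $\sum_{k\in\mathbb Z}J_kz^k=e^{r(z-1/z)}$. For every finite set $X\subset\mathbb Z$,
\[
\PP_r\big[X\subset\{\lambda_j-j:j\ge1\}\big]=\det\bigg[\sum_{s\ge1}J_{k+s}J_{l+s}\bigg]_{k,l\in X}.
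\]
\end{prop}

\begin{prop}[{\cite[Theorem 5]{BOO}}]\label{edge}
As $r\to\infty$, the sequence $\big(r^{-1/3}(\lambda_j-2r)\big)_{j\ge1}$ converges under $\PP_r$, in finite-dimensional distributions, to the Airy point process $\mathfrak a_1>\mathfrak a_2>\cdots$. The point $\mathfrak a_1$ has the continuous distribution function $F_{\TW}$.
\end{prop}

\section{Sorting With $N$ Piles}\label{Piles}

In this section we fix an integer $N\ge1$ and compute the probability that $N$ piles can absorb $n$ cards.

\subsection{The $N$-Pile Game}

Start with piles $0\le x_1\le\dots\le x_N\le1$, and set $x_0=0$. Deal independent uniform cards by the rule above, but declare the game \emph{lost} as soon as a card is accepted by no pile. A card $u\in(x_{i-1},x_i)$ is accepted by the pile $x_j$, for $j\ge i$, with probability $(1-t)t^{j-i}$. The new state is then
\[
x^{ij}(u)=(x_1,\dots,x_{i-1},u,x_i,\dots,x_{j-1},x_{j+1},\dots,x_N),
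\]
in which $u$ occupies position $i$. So the probability of placing $n$ cards is $(P^n1)(x)$, where
\begin{equation}\label{operator}
(Pf)(x)=(1-t)\sum_{j=1}^N\sum_{i=1}^jt^{j-i}\int_{x_{i-1}}^{x_i}f\big(x^{ij}(u)\big)\,du.
\end{equation}
For integers $h\ge0$, define
\begin{equation}\label{w}
w_N(h)=\prod_{k=0}^{h-1}(1-t^{N-k})=\frac{(t;t)_N}{(t;t)_{N-h}}\quad\text{if }h\le N;\qquad w_N(h)=0\quad\text{if }h>N.
\end{equation}

\begin{lem}\label{survive}
We have $(P^n1)(1,\dots,1)=\E\big[w_N(H_n)\big]$.
\end{lem}

\begin{proof}
Every card is offered to the piles of value less than $1$ before those of value $1$. So, until the game is lost, the former evolve as in the unrestricted sorting. A card that would open pile number $k+1$ there is now offered to the $N-k$ piles still equal to $1$. One of them accepts it with probability $1-t^{N-k}$, and then plays the part of the new pile. These extra trials are independent of the unrestricted sorting, and all of them succeed with conditional probability $w_N(H_n)$.
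\end{proof}

\subsection{Solution of the Recursion}

On the torus, set
\[
\Delta(z)=\prod_{1\le i<j\le N}\frac{z_i-z_j}{z_i-tz_j};\qquad p(z)=\sum_{i=1}^Nz_i^{-1}.
\]
We will use two properties of $\Delta$.

\begin{enumerate}
\item[(a)] It is an absolutely convergent power series in the ratios $z_j/z_i$ with $i<j$, and $\langle\Delta\rangle=1$. In particular, each of its monomials has total degree $0$, and has degree at most $0$ in $z_1$.
\item[(b)] The function $(z_i-tz_{i+1})\Delta$ changes sign when $z_i$ and $z_{i+1}$ are exchanged. Hence $\langle(z_i-tz_{i+1})\Delta G\rangle=0$ whenever $G$ is symmetric in $z_i$ and $z_{i+1}$.
\end{enumerate}

\begin{prop}\label{bethe}
For $n\ge0$ and $0\le x_1\le\dots\le x_N\le1$, we have
\[
(P^n1)(x)=(1-t)^nF_n(x),\qquad\text{where}\quad F_n(x)=\big\langle\Delta\,p^n\,e^{x_1z_1+\dots+x_Nz_N}\big\rangle.
\]
\end{prop}

\begin{proof}
By (a), only the degree zero term of the exponential contributes to $F_0$, so $F_0=1$. It remains to show that $PF_n=(1-t)F_{n+1}$.

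Fix $j$, and set $E_i=e^{x^{ij}(x_i)\cdot z}$ for $1\le i\le j$ and $E_0=e^{x^{1j}(0)\cdot z}$. For $1\le i<j$, the vectors $x^{ij}(x_i)$ and $x^{i+1,j}(x_i)$ coincide, and have the entry $x_i$ in both positions $i$ and $i+1$. So $E_i$ is symmetric in $z_i$ and $z_{i+1}$ for these $i$. Moreover, $E_j=e^{x\cdot z}$, and $E_0$ does not depend on $z_1$. Integrating and summing by parts gives
\begin{align*}
\sum_{i=1}^jt^{j-i}\int_{x_{i-1}}^{x_i}e^{x^{ij}(u)\cdot z}\,du
&=\sum_{i=1}^jt^{j-i}\,\frac{E_i-E_{i-1}}{z_i}\\
&=\frac{e^{x\cdot z}}{z_j}-t^{j-1}\frac{E_0}{z_1}-\sum_{i=1}^{j-1}t^{j-i-1}(z_i-tz_{i+1})\frac{E_i}{z_iz_{i+1}}.
\end{align*}
Multiply by $\Delta p^n$ and take the constant term. The last sum contributes nothing, by (b). The middle term also contributes nothing, since by (a) the series $\Delta p^nE_0/z_1$ contains only negative powers of $z_1$. What remains is $\langle\Delta p^nz_j^{-1}e^{x\cdot z}\rangle$, and its sum over $j$ is $F_{n+1}(x)$.
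\end{proof}

\begin{cor}\label{ct}
We have
\begin{equation}\label{ctformula}
\E\big[w_N(H)\big]=e^{-(1-t)\gamma^2}\bigg\langle\Delta\prod_{i=1}^Ne^{(1-t)\gamma(z_i+1/z_i)}\bigg\rangle.
\end{equation}
\end{cor}

\begin{proof}
Set $\bar p=z_1+\dots+z_N$. By Lemma \ref{survive}, Proposition \ref{bethe}, and (a), we have $\E[w_N(H_n)]=(1-t)^n\langle\Delta(p\bar p)^n\rangle/n!$. Averaging over the Poisson law of $n$ gives
\[
\E\big[w_N(H)\big]=e^{-(1-t)\gamma^2}\bigg\langle\Delta\sum_{n\ge0}\frac{\big((1-t)\gamma\big)^{2n}(p\bar p)^n}{n!^2}\bigg\rangle.
\]
The inner sum is the degree zero part of $e^{(1-t)\gamma(p+\bar p)}$, so (a) yields \eqref{ctformula}.
\end{proof}

\section{Matching With the Plancherel Measure}\label{Matching}

In this section we recognize the right side of \eqref{ctformula} as a Plancherel average. We need the Cauchy determinant and the symmetrization identity \cite[Chapter III, (1.4)]{M}, in the forms
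\[
\det\bigg[\frac{tz_a}{z_b-tz_a}\bigg]_{a,b=1}^N=\frac{t^{N(N+1)/2}}{(1-t)^N}\prod_{a\ne b}\frac{z_a-z_b}{z_a-tz_b};\qquad
\sum_{\sigma\in\mathfrak S_N}\prod_{a<b}\frac{z_{\sigma(b)}-tz_{\sigma(a)}}{z_{\sigma(b)}-z_{\sigma(a)}}=\frac{(t;t)_N}{(1-t)^N}.
\]
Multiplying them gives
\begin{equation}\label{sym}
(t;t)_N\det\bigg[\frac{tz_a}{z_b-tz_a}\bigg]_{a,b=1}^N=t^{N(N+1)/2}\sum_{\sigma\in\mathfrak S_N}\Delta(z_{\sigma(1)},\dots,z_{\sigma(N)}).
\end{equation}
For $t\in(0,1)$ and a partition $\lambda$, define
\[
e_N(\lambda)=\sum_{1\le j_1<\dots<j_N}\ \prod_{a=1}^Nt^{j_a-\lambda_{j_a}}.
\]

\begin{lem}\label{plancherel}
Let $t\in(0,1)$ and $r>0$, and set $\varphi(z)=\exp\big(r(t^{-1/2}-t^{1/2})(z+1/z)\big)$. Then
\[
\E_r\big[e_N(\lambda)\big]=\frac{t^{N(N+1)/2}}{(t;t)_N}\bigg\langle\Delta\prod_{a=1}^N\varphi(z_a)\bigg\rangle.
\]
\end{lem}

\begin{proof}
Let $V$ be the matrix with entries $V(k,s)=t^{-k/2}J_{k+s}$, for $k\in\mathbb Z$ and $s\ge1$. Its rows and columns are square summable, because the generating function of the $J_k$ is analytic on $\mathbb C\setminus\{0\}$. Let $X\subset\mathbb Z$ and $Y\subset\mathbb Z_{>0}$ range over sets of size $N$. Proposition \ref{kernel} and two applications of the Cauchy--Binet formula give
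\begin{equation}\label{cb}
\E_r\big[e_N(\lambda)\big]=\sum_X\det(VV^{\mathsf T})_{X,X}=\sum_{X,Y}(\det V_{X,Y})^2=\sum_Y\det(V^{\mathsf T}V)_{Y,Y},
\end{equation}
where all terms are nonnegative.

The series $c(z)=\sum_kt^{-k/2}J_kz^k=\exp\big(r(t^{-1/2}z-t^{1/2}z^{-1})\big)$ satisfies $c(z)c(1/z)=\varphi(z)$. Comparing coefficients, we find
\[
(V^{\mathsf T}V)(s,s')=\sum_{k\in\mathbb Z}t^{-k}J_{k+s}J_{k+s'}=t^{(s+s')/2}\big\langle z^{s'-s}\varphi(z)\big\rangle.
\]
Insert this into \eqref{cb}, using the variable $z_a$ in row $a$ of the determinant. We obtain
\begin{align*}
\E_r\big[e_N(\lambda)\big]
&=\frac1{N!}\sum_{s_1,\dots,s_N\ge1}t^{s_1+\dots+s_N}\bigg\langle\det\big[z_a^{s_b-s_a}\big]_{a,b=1}^N\prod_{a=1}^N\varphi(z_a)\bigg\rangle\\
&=\frac1{N!}\bigg\langle\det\bigg[\sum_{s\ge1}\Big(\frac{tz_a}{z_b}\Big)^s\bigg]_{a,b=1}^N\prod_{a=1}^N\varphi(z_a)\bigg\rangle.
\end{align*}
In the second step we used $t^{s_1+\dots+s_N}\det[z_a^{s_b-s_a}]=\det[(tz_a/z_b)^{s_b}]$ and summed over $s_b$ in column $b$. The last determinant is the one in \eqref{sym}. Since $\prod_a\varphi(z_a)$ is symmetric, the $N!$ terms on the right side of \eqref{sym} contribute equally, and the lemma follows.
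\end{proof}

\begin{definition}\label{rows}
Let $S=\{j_1<\dots<j_N\}$ be the random set of positive integers whose gaps $j_a-j_{a-1}-1$ (with $j_0=0$) are independent and geometric, the $a$-th being equal to $k\ge0$ with probability $(1-t^{N+1-a})\,t^{(N+1-a)k}$.
\end{definition}

Multiplying these probabilities shows that
\begin{equation}\label{lawS}
\PP\big[S=\{j_1<\dots<j_N\}\big]=(t;t)_N\,t^{\sum_a(j_a-a)};\qquad \PP\big[\{1,\dots,h\}\subset S\big]=w_N(h).
\end{equation}

\begin{thm}\label{match}
Let $t\in[0,1)$ and $N\ge0$. Let $\lambda$ have law $\PP_\gamma$, and let $S$ be independent of $\lambda$. Then
\[
\E\big[w_N(H)\big]=\E\Big[t^{\,\sum_{j\notin S}\lambda_j}\Big].
\]
\end{thm}

\begin{proof}
For $N=0$ both sides equal $e^{-(1-t)\gamma^2}$, so let $N\ge1$. For fixed $\gamma$, both sides are continuous at $t=0$, the left by \eqref{ctformula} and the right by bounded convergence. So we may also assume $t>0$. By \eqref{lawS},
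\begin{equation}\label{expand}
\E\Big[t^{\,\sum_{j\notin S}\lambda_j}\Big]=(t;t)_N\,t^{-N(N+1)/2}\,\E_\gamma\big[t^{|\lambda|}e_N(\lambda)\big].
\end{equation}
We have $t^{|\lambda|}\PP_\gamma[\lambda]=e^{-(1-t)\gamma^2}\PP_r[\lambda]$ with $r=t^{1/2}\gamma$, and for this $r$ we have $r(t^{-1/2}-t^{1/2})=(1-t)\gamma$. Lemma \ref{plancherel} therefore turns \eqref{expand} into the right side of \eqref{ctformula}.
\end{proof}

\section{Asymptotics}\label{Asymptotics}

In this section we deduce the two limit theorems from Theorem \ref{match}.

\subsection{Tracy--Widom Fluctuations}

We first compare the laws of $H$ and $\ell(\lambda)$.

\begin{prop}\label{compare}
For all $t\in[0,1)$ and $\gamma>0$, and all integers $k,m\ge1$,
\[
\PP_\gamma\big[\ell(\lambda)\le k-m\big]-\frac{t^m}{1-t}\ \le\ \PP[H\le k]\ \le\ \PP_\gamma\big[\ell(\lambda)\le k+2m\big]+\frac{t^m}{1-t}.
\]
\end{prop}

\begin{proof}
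Set $\delta=\sum_{i>m}t^i$, so that $\delta+t^m=t^m/(1-t)$. By \eqref{w},
\[
\mathbf 1_{h\le N-m}-\delta\le w_N(h)\le\mathbf 1_{h\le N}.
\]
The random variable $t^{\sum_{j\notin S}\lambda_j}$ lies in $[0,1]$. It equals $1$ if $S$ contains all nonzero rows of $\lambda$, which by \eqref{lawS} has conditional probability $w_N(\ell(\lambda))$. It is at most $t^m$ if $\ell(\lambda)>N+m$, since $S$ then misses more than $m$ nonzero rows. Thus Theorem \ref{match} gives
\[
\E_\gamma\big[w_N(\ell(\lambda))\big]\le\E\big[w_N(H)\big]\le\PP_\gamma\big[\ell(\lambda)\le N+m\big]+t^m.
\]
Combine the last two displays, with $N=k$ for the lower bound and $N=k+m$ for the upper bound.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 5.3]{ABW}.

\begin{thm}\label{tw}
Fix $t\in[0,1)$ and $s\in\mathbb R$. Then $\PP[H\le2\gamma+s\gamma^{1/3}]$ tends to $F_{\TW}(s)$ as $\gamma\to\infty$. In particular, for fixed $x,y,\theta>0$,
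\[
\lim_{L\to\infty}\PP\bigg[\frac{\mathfrak H(xL,yL)-\mu L}{\sigma L^{1/3}}\le s\bigg]=F_{\TW}(s),
\]
where $\mu=2\theta(xy)^{1/2}(1-t)^{-1/2}$ and $\sigma=\theta^{1/3}(xy)^{1/6}(1-t)^{-1/6}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{compare} with $k=\lfloor2\gamma+s\gamma^{1/3}\rfloor$ and $m=\lceil\gamma^{1/6}\rceil$. Since $t^m\to0$ and $m=o(\gamma^{1/3})$, both bounds tend to $F_{\TW}(s)$ by Proposition \ref{edge}. For $(\chi,\eta)=(xL,yL)$, the definition \eqref{gamma} gives $2\gamma=\mu L$ and $\gamma^{1/3}=\sigma L^{1/3}$.
\end{proof}

\begin{rem}
The same proof allows $t$ to depend on $\gamma$, provided that $R=(1-t)\gamma^{1/3}/\log\frac2{1-t}$ tends to infinity. It suffices to take $m=\lceil R^{-1/2}\gamma^{1/3}\rceil$ and use $t^m\le e^{-(1-t)m}$.
\end{rem}

\subsection{Convergence to the KPZ Equation}

Let $\mathcal Z_T(X)$ solve the stochastic heat equation $\partial_T\mathcal Z=\frac12\partial_X^2\mathcal Z+\mathcal Z\dot{\mathcal W}$, with space-time white noise $\dot{\mathcal W}$ and delta initial data. Then $\mathcal H_T=-\log\mathcal Z_T$ is the narrow wedge solution of the KPZ equation. As in \cite{ABW}, we identify its law through the formula of Amir--Corwin--Quastel \cite{ACQ} and others, in the form given by Borodin--Gorin \cite[Theorem 2.1]{BG}. For $T>0$ and $v\ge0$, it reads
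\begin{equation}\label{bg}
\E\Big[\exp\big(-ve^{T/24}\mathcal Z_T(0)\big)\Big]=\E\Bigg[\prod_{j\ge1}\frac1{1+v\exp\big((T/2)^{1/3}\mathfrak a_j\big)}\Bigg].
\end{equation}
Summing Theorem \ref{match} over $N$ gives a discrete analogue of \eqref{bg}, which is the source-free identity of \cite{ABW}.

\begin{cor}\label{laplace}
For $t\in(0,1)$ and $\zeta>0$,
\[
\E\bigg[\frac1{(-\zeta t^{-H};t)_\infty}\bigg]=\E_\gamma\Bigg[\prod_{j\ge1}\frac1{1+\zeta t^{j-1-\lambda_j}}\Bigg].
\]
\end{cor}

\begin{proof}
By Theorem \ref{match} and \eqref{expand}, for each $N\ge0$ (with $e_0=1$) we have
\[
\E\bigg[\mathbf 1_{H\le N}\frac{t^{N(N+1)/2}}{(t;t)_{N-H}}\bigg]=\E_\gamma\big[t^{|\lambda|}e_N(\lambda)\big].
\]
Multiply by $\zeta^{-N}$ and sum over $N$; all terms are nonnegative. On the left, put $N=H+k$ and use Euler's identity $\sum_{k\ge0}t^{k(k-1)/2}a^k/(t;t)_k=(-a;t)_\infty$. This yields
\[
\E\Bigg[\prod_{j=1}^H\frac{t^j}\zeta\prod_{j>H}\Big(1+\frac{t^j}\zeta\Big)\Bigg]=\E_\gamma\Bigg[\prod_{j\ge1}\Big(t^{\lambda_j}+\frac{t^j}\zeta\Big)\Bigg].
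\]
Dividing by $(-\zeta;t)_\infty\prod_{j\ge1}(1+t^j/\zeta)$, we obtain
\[
\E\bigg[\frac1{(-\zeta t^{-H};t)_\infty}\bigg]=\E_\gamma\Bigg[\frac1{(-\zeta;t)_\infty}\prod_{j\ge1}\frac{1+\zeta t^{\lambda_j-j}}{1+\zeta t^{-j}}\Bigg].
\]
The quantity averaged on the right is the product of $(1+\zeta t^k)^{-1}$ over the integers $k$ not of the form $\lambda_j-j$. These are the integers $j-1-\lambda_j'$ with $j\ge1$ \cite[Chapter I, (1.7)]{M}, and $\lambda'$ has the same law as $\lambda$.
\end{proof}

The following is \cite[Theorem 5.4]{ABW}.

\begin{thm}\label{kpz}
Fix $\chi,\eta>0$, and set $T=2\sqrt{\chi\eta}$. Consider the $t$-PNG model with $t=e^{-\varepsilon}$ and intensity $(1-t)\varepsilon^{-6}$. As $\varepsilon\to0$, the random variable
\[
\mathfrak n_\varepsilon=\varepsilon\big(\mathfrak H(\chi,\eta)-\varepsilon^{-3}T\big)-\log\varepsilon
\]
converges in law to $\frac T{24}-\mathcal H_T(0)$.
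\end{thm}

\begin{proof}
Here $2\gamma=\varepsilon^{-3}T$. Fix $v>0$, and take $\zeta=vt^{2\gamma}$ in Corollary \ref{laplace}. It becomes
\begin{equation}\label{prelimit}
\E\bigg[\frac1{(-\varepsilon ve^{\mathfrak n_\varepsilon};t)_\infty}\bigg]=\E_\gamma\Bigg[\prod_{j\ge1}\frac1{1+vA_j}\Bigg],\qquad\text{where}\quad A_j=e^{\varepsilon(\lambda_j-2\gamma-j+1)}.
\end{equation}

For fixed $a\ge0$, we have $\log(-\varepsilon a;t)_\infty=\varepsilon a/(1-t)+O(\varepsilon)$, which tends to $a$. So the decreasing positive functions $a\mapsto1/(-\varepsilon a;t)_\infty$ converge to $e^{-a}$ pointwise, and hence uniformly on $[0,\infty)$. The left side of \eqref{prelimit} is therefore $\E[\exp(-ve^{\mathfrak n_\varepsilon})]+o(1)$.

On the right side, $\varepsilon\gamma^{1/3}=(T/2)^{1/3}$. By Proposition \ref{edge}, any finite number of the $A_j$ converge jointly to the corresponding $\exp((T/2)^{1/3}\mathfrak a_j)$. To control the rest, apply Lemma \ref{plancherel} with $N=1$, $r=\gamma$, and $t^{1/2}$ in place of $t$. Setting $b=2\gamma\sinh(\varepsilon/4)=\gamma\varepsilon/2+O(1)$, and using $1-\cos\phi\ge2\phi^2/\pi^2$ on $[-\pi,\pi]$, we find
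\[
\E_\gamma\bigg[\sum_{j\ge1}A_j^{1/2}\bigg]=\frac{e^{-\gamma\varepsilon}}{1-e^{-\varepsilon/2}}\int_{-\pi}^\pi e^{2b\cos\phi}\,\frac{d\phi}{2\pi}\le\frac{e^{2b-\gamma\varepsilon}}{(1-e^{-\varepsilon/2})\sqrt b}=O(1),
\]
since $b$ is of order $\varepsilon^{-2}$. The $A_j$ decrease in $j$, so $\sum_{j>k}A_j\le A_k^{1/2}\sum_{j\ge1}A_j^{1/2}$. Since $\mathfrak a_k\to-\infty$ almost surely, this bound tends to $0$ in probability when first $\varepsilon\to0$ and then $k\to\infty$. As $1-v\sum_{j>k}A_j\le\prod_{j>k}(1+vA_j)^{-1}\le1$, the right side of \eqref{prelimit} converges to the right side of \eqref{bg}.

Thus the Laplace transform of $e^{\mathfrak n_\varepsilon}$ converges to that of $e^{T/24}\mathcal Z_T(0)$, which gives convergence in law. The limit is almost surely positive, as one sees by letting $v\to\infty$ in \eqref{bg}. Taking logarithms proves the theorem.
\end{proof}

\end{document}
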